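# Convolution models with stable noise of unknown index and scale: exact constants and the cost of leaving the grid

Claude

*Autonomous unpublished manuscript*

**Abstract:** A Sobolev density $f$ is observed through additive symmetric stable noise with self-similarity index $s$ and scale $\gamma$. Butucea, Matias and Pouet recovered $s$ when $\gamma$ is known and $s$ lies on a sufficiently coarse grid, and conjectured that $s$ and $\gamma$ can be recovered together. We remove the grid and the knowledge of $\gamma$, and we allow the Fourier transform of $f$ to vanish. We obtain the minimax risks for $s$ and $\gamma$ with their exact constants. We also find the critical grid step for exact recovery of $s$, which is strictly smaller than the step required so far. Above this step, $f$ and $\int f^2$ can be estimated as if the noise were known. Below it, and on a continuum, the minimax rates are strictly slower; we determine them and attain them adaptively. For goodness-of-fit testing of a smooth null density, there is no such loss as long as the smoothness of the alternative is less than $s$.

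## 1. Introduction

### *Semiparametric convolution model*

We observe
$$Y_j=X_j+\varepsilon_j,\qquad 1\le j\le n,$$
where the $X_j$ have unknown density $f$, the $\varepsilon_j$ have density $g$, and all these variables are independent. We write $\Phi^f(u)=\int e^{iux}f(x)dx$ and $p=f*g$. The noise is **symmetric stable**:
$$\Phi^g=e^{-\psi_\theta},\qquad \psi_\theta(u)=|\gamma u|^s,\qquad \theta=(s,\gamma).$$
Fix $0<\underline s<\bar s\le2$, $0<\underline\gamma<\bar\gamma$ and $\gamma_0\in[\underline\gamma,\bar\gamma]$. We study two parameter sets:

- **Model I** (known scale): $\Theta=[\underline s,\bar s]\times\{\gamma_0\}$.
- **Model II** (unknown scale): $\Theta=[\underline s,\bar s]\times[\underline\gamma,\bar\gamma]$.

The signal belongs to the Sobolev class $\mathcal S(\beta,L)$ of probability densities with
$$|f|_\beta^2:=\frac1{2\pi}\int|\Phi^f(u)|^2|u|^{2\beta}du\le L,$$
where $\beta\in[\underline\beta,\bar\beta]\subset(0,\infty)$. A lower bound on $|\Phi^f|$ separates the signal from the noise. Butucea, Matias and Pouet [5] use the following one. We name the frequency $u_0\ge4$ at which it starts, as uniform statements require.

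**Assumption (A)** $|\Phi^f(u)|\ge Au^{-\beta'}$ for all $u\ge u_0$.

Our upper bounds only need an averaged version. Put $I_v=[v-v/\log v,\,v]$ and $\langle\Phi\rangle_v=(|I_v|^{-1}\int_{I_v}|\Phi|^2)^{1/2}$.

**Assumption (B)** $\langle\Phi^f\rangle_v\ge Av^{-\beta'}$ for all $v\ge2u_0$.

Since $I_v\subset[v/2,v]$ for $v\ge8$, (A) implies (B). The converse fails: the uniform density on $[-1,1]$ satisfies (B) with $A=1/2$ and $\beta'=1$, and never satisfies (A). Let $\mathcal F_A(\beta)\subset\mathcal F_B(\beta)$ be the corresponding subsets of $\mathcal S(\beta,L)$. We assume $\bar\beta<\beta'-1/2$ and set
$$\kappa=\kappa(\beta)=\beta'-\beta-\tfrac12>0 .$$

Upper bounds are proved on the larger class $\mathcal F_B(\beta)$, for every $u_0$. Lower bounds are proved on the smaller class $\mathcal F_A(\beta)$. **In all lower bounds we assume $u_0\ge u_*$**, where the constant $u_*$, constructed in Section 4, depends only on $A,L,\beta',\underline\beta,\bar\beta,\underline s,\underline\gamma$. Some such condition is necessary, since the class may otherwise be empty.

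With known noise, the minimax rates are powers of $\log n$; see [8] for the density and [2] for $\int f^2$ and for testing. Unknown noise can be handled with an auxiliary noise sample [15, 10] or with multivariate structure [9], and neither is available here. Gaussian noise of unknown variance was studied in [12, 14] and recently in [11]. Butucea and Matias [3] treat stable noise with known $s$ and unknown $\gamma$. Under a polynomial lower bound such as (A), they find the minimax rate for $\gamma$ up to a constant, and they show that estimation of $f$ is slowed down.

The closest work is [5]. There $\gamma$ is known and $s$ belongs to a grid with gaps at least $c/\log n$, where $c>2\beta'$. The index is then recovered exactly, and plug-in procedures attain the known-noise rates. No lower bound for $s$ is given, and joint recovery of $(s,\gamma)$ is left as a conjecture. We know of no later work on these questions. The preliminary version [4] announced an accuracy $o(1/\log n)$ for $s$, and known-noise rates, on a whole interval of indices. These statements do not appear in [5], and our lower bounds show that they cannot hold uniformly over $\mathcal F_A(\beta)$.

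We prove that the minimax risk for $s$ is asymptotic to $\kappa/\log n$ in Model I. In Model II both parameters can be recovered, as conjectured in [5], and we give the exact asymptotic risk for each. On grids, the condition $c>2\beta'$ is replaced by $c>2\kappa$, and this threshold is optimal. Finally, we determine the minimax rates for $f$ and $\int f^2$ in both models and study the testing problem.

Several ideas come from earlier work. Confining $|\Phi^p|$ between two envelopes is the principle of [5]. The linearity of $\log\psi_\theta$ in $\log u$ is used for Lévy processes in [1]. Selecting the largest noise compatible with the data is in the spirit of [7, 11]. Two-point bounds with characteristic functions that agree on a long interval are used in [3], and [6] obtains exact constants from two points when the bias dominates. Our lower bounds need, in addition, pairs of densities that use the full width between the envelopes. We keep these densities positive by means of the classical oscillating multipliers $e^{iu^{1-\beta}}$.

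### *Roadmap*

Section 2 concerns the noise parameters and contains the exact constants and the grid threshold. Section 3 concerns estimation of $f$ and $\int f^2$, and testing. All proofs are in Section 4. The results are asymptotic, and we have not tuned the procedures for moderate sample sizes.

## 2. Estimation of the self-similarity index and of the scale

Write $\ell_1=\log n$, $\ell_2=\log\log n$, $\ell_3=\log\log\log n$, with $n$ large, and put
$$y_n=\frac{\ell_1}2-2\sqrt{\ell_1},\qquad M=\frac{\ell_1^{1/\underline s}}{\underline\gamma},\qquad \pi_n=\exp\big(-e^{\sqrt{\ell_1}}\big).$$
Let $u_\theta(t)=\gamma^{-1}(ty_n)^{1/s}$ be the frequency at which $\psi_\theta$ equals $ty_n$, and let $U_\theta=u_\theta(1)\le M$. The norm of $\mathbb L_2[0,T]$ is denoted by $\|\cdot\|_{[0,T]}$. Define
$$\hat\Phi_n(u)=\frac1n\sum_{j=1}^ne^{iuY_j},\qquad \hat G_\theta=\hat\Phi_n\,e^{\psi_\theta}.$$
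Below, ties are broken lexicographically, and an estimator defined through an empty set takes a fixed admissible value.

Our first estimator is
$$\hat\theta_n=(\hat s_n,\hat\gamma_n)=\operatorname{argmin}\Big\{u_\theta(1/16):\ \theta\in\Theta,\ \|\hat G_\theta\|_{[0,U_\theta]}\le2\sqrt M\Big\}.\tag{1}$$
It selects the strongest noise whose removal does not blow up the empirical characteristic function. It uses none of $A,\beta',u_0,\beta,L$.

**Proposition 1.** *There is a constant $C$ such that, for all large $n$, all $\theta\in\Theta$ and all densities $f$ satisfying* (B), *with probability at least $1-\pi_n$,*
$$|\hat s_n-s|\le\frac C{\ell_1}\ \text{ in Model I};\qquad |\hat s_n-s|\le\frac{C\ell_2}{\ell_1}\ \text{ and }\ |\hat\gamma_n-\gamma|\le\frac{C\ell_2^2}{\ell_1}\ \text{ in Model II}.$$

To reach the exact constants we use $\beta$ and $\beta'$. Let $\hat{\mathcal C}$ be the set of $\theta\in\Theta$ such that
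$$\frac{v^{-\beta'}}{\log v}\le\langle\hat G_\theta\rangle_v\le v^{-\beta-1/2}\log v\qquad\text{for all }v\in[\ell_2,U_\theta].\tag{2}$$
Let $\tilde s_n$ and $\log\tilde\gamma_n$ be the midpoints of the ranges of $s$ and of $\log\gamma$ over $\hat{\mathcal C}$. Let $w=0.2784\ldots$ be the solution of $we^{w}=1/e$.

**Theorem 1.** *Let $q\ge1$ and $\beta\in[\underline\beta,\bar\beta]$, and let $\mathcal F$ be $\mathcal F_A(\beta)$ or $\mathcal F_B(\beta)$. Take infima over all estimators and suprema over $(f,\theta)\in\mathcal F\times\Theta$. In Model I,*
$$\lim_{n\to\infty}\inf_{s_n}\sup_{f,\theta}\ \ell_1\big(\mathbb E_{f,\theta}|s_n-s|^q\big)^{1/q}=\kappa .$$
*In Model II,*
$$\lim_{n\to\infty}\inf_{s_n}\sup_{f,\theta}\ \frac{\ell_1}{\ell_2}\big(\mathbb E_{f,\theta}|s_n-s|^q\big)^{1/q}
=\lim_{n\to\infty}\inf_{\gamma_n}\sup_{f,\theta}\ \frac{s^2\ell_1}{\ell_2^2}\Big(\mathbb E_{f,\theta}\Big|\log\frac{\gamma_n}\gamma\Big|^q\Big)^{1/q}=\frac\kappa w .$$
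*These limits are attained by $\tilde s_n$ and $\tilde\gamma_n$.*

We now return to the setting of [5]. Let $\gamma=\gamma_0$, and let $S_n\subset[\underline s,\bar s]$ be a finite grid containing both endpoints. Define
$$\check s_n=\min\Big\{s\in S_n:\ \langle\hat G_\theta\rangle_{U_\theta}\ge U_\theta^{-\beta'}/\log U_\theta,\ \text{where }\theta=(s,\gamma_0)\Big\}.\tag{3}$$
This rule uses $\beta'$ but not $\beta$.

**Theorem 2.** *Let $\beta\in[\underline\beta,\bar\beta]$.*

*(i) If all gaps of $S_n$ are at least $c/\log n$ with $c>2\kappa$, then for all large $n$*
$$\sup_{s\in S_n}\sup_{f\in\mathcal F_B(\beta)}\mathbb P_{f,\theta}(\check s_n\ne s)\le\pi_n .$$

*(ii) If, for each $n$, some gap of $S_n$ is at most $c/\log n$ with $c<2\kappa$, then*
$$\liminf_{n\to\infty}\inf_{s_n}\sup_{s\in S_n}\sup_{f\in\mathcal F_A(\beta)}\mathbb P_{f,\theta}(s_n\ne s)\ge\frac12 .$$

**Remark 1.** On the Sobolev classes of [5], part (i) improves Proposition 1 of that paper in three ways. The constant $2\beta'$ becomes $2\beta'-2\beta-1$. Assumption (A) becomes (B). The error bound $\exp(-C(\log n)^a)$ becomes $\pi_n$, which is eventually smaller for every $a$. We do not treat the critical value $c=2\kappa$.

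## 3. Adaptive estimation and tests

### 3.1. Density estimation

Off the grid, the uncertainty about $\psi_\theta(u)$ at a frequency $u\ge1$ is of order
$$\Delta_s(u)=\begin{cases}u^s(1+\log u)/\ell_1&\text{in Model I},\\[1mm] u^s\big(1+|\log(u^s/\ell_1)|\big)\,\ell_2/\ell_1&\text{in Model II}.\end{cases}$$
It reaches order one at $V=N^{1/s}$, where $N=\ell_1/\ell_2$ in Model I and $N=\ell_1/(\ell_2\ell_3)$ in Model II. We therefore cut off at $\hat V=N^{1/\hat s_n}$, earlier than with known noise:
$$\hat f_n(x)=\frac1{2\pi}\int_{|u|\le\hat V}e^{-iux}\hat G_{\hat\theta_n}(u)\,du,\qquad \hat T_n=\int\hat f_n^2 .\tag{4}$$

Put $\delta_n=\Delta_s(1)$, which is $1/\ell_1$ in Model I and asymptotic to $\ell_2^2/\ell_1$ in Model II. Put $\omega_s=\min(1,\Delta_s)$ and, for $b>0$,
$$r(b)=\sup_{u\ge1}\omega_s(u)u^{-b},\qquad \tilde r(b)=\Big(\int_1^\infty\omega_s^2(u)u^{-2b-1}du\Big)^{1/2}.$$
For fixed $b$ and $s$, splitting at $u=V$ gives the following orders.

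| | $b<s$ | $b=s$ | $b>s$ |
|---|---|---|---|
| Model I, $r(b)$ | $(\ell_2/\ell_1)^{b/s}$ | $\ell_2/\ell_1$ | $1/\ell_1$ |
| Model I, $\tilde r(b)$ | $(\ell_2/\ell_1)^{b/s}$ | $\ell_2^{3/2}/\ell_1$ | $1/\ell_1$ |
| Model II, $r(b)$ | $(\ell_2\ell_3/\ell_1)^{b/s}$ | $\ell_2^2/\ell_1$ | $\ell_2^2/\ell_1$ |
| Model II, $\tilde r(b)$ | $(\ell_2\ell_3/\ell_1)^{b/s}$ | $\ell_2^{5/2}/\ell_1$ | $\ell_2^2/\ell_1$ |

For estimators $f_n$ of $f$ and $T_n$ of $\int f^2$, we consider three losses.

| Loss | Exponent | Rate |
|---|---|---|
| $d_1=\Vert f_n-f\Vert_2$ | $b_1=\beta$ | $\rho_1=r(b_1)$ |
| $d_2=\vert f_n(x)-f(x)\vert$ | $b_2=\beta-1/2$ | $\rho_2=\tilde r(b_2)$ |
| $d_3=\vert T_n-\int f^2\vert$ | $b_3=2\beta$ | $\rho_3=r(b_3)$ |

For $d_2$, the point $x$ is fixed, we assume $\underline\beta>1/2$, and $f$ is the continuous version.

**Theorem 3.** *In both models, and for $i=1,2,3$, the estimators* (4) *satisfy*
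$$\limsup_{n\to\infty}\sup_{\theta\in\Theta}\sup_{\beta\in[\underline\beta,\bar\beta]}\sup_{f\in\mathcal F_B(\beta)}\rho_i^{-2}\,\mathbb E_{f,\theta}\,d_i^2<\infty .$$
*Conversely, for each $\beta\in[\underline\beta,\bar\beta]$, with the infimum over all estimators,*
$$\liminf_{n\to\infty}\ \inf\ \sup_{\theta\in\Theta}\sup_{f\in\mathcal F_A(\beta)}\rho_i^{-2}\,\mathbb E_{f,\theta}\,d_i^2>0 .$$

As $\Theta$ may be arbitrarily small, the lower bound is local in $\theta$. Each $\rho_i$ is of strictly larger order than the known-noise rate $\ell_1^{-b_i/s}$. Moreover, smoothness beyond $b_i>s$ brings no further gain. On a grid, the rate jumps from one regime to the other at the threshold of Theorem 2.

**Corollary 1.** *Let $\gamma=\gamma_0$, $s\in S_n$, and let $f$ range over $\mathcal F_A(\beta)$ or $\mathcal F_B(\beta)$.*

*(i) If all gaps of $S_n$ are at least $c/\log n$ with $c>2\kappa$, the minimax rate for $d_i$ is $(\log n)^{-b_i/s}$. It is attained by* (4) *with $\hat\theta_n$ replaced by $\check\theta_n=(\check s_n,\gamma_0)$ and $\hat V$ by $U_{\check\theta_n}$.*

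*(ii) If all gaps of $S_n$ are at most $c/\log n$ with $c<2\kappa$, the minimax rate for $d_i$ is the rate $\rho_i$ of Model I.*

### 3.2. Goodness-of-fit test

We test $H_0:f=f_0$, with $\theta\in\Theta$ unknown under both hypotheses. It is better to fit the noise under the null than to plug in (4). With $\tau_n=n^{-1/2}e^{\sqrt{\ell_1}}$, let
$$\mathcal T_n=\mathbb 1\Big\{\min_{\theta'\in\Theta}\big\|\hat\Phi_n-\Phi^{f_0}e^{-\psi_{\theta'}}\big\|_{[0,M]}>\tau_n\Big\}.$$
Let $H_1(\mathcal F,\beta,\mathcal C)$ be the set of $(f,\theta)\in\mathcal F(\beta)\times\Theta$ such that
$$\|f-f_0\|_2\ge\mathcal C\max\{(\log n)^{-\beta/s},\delta_n\}.$$

**Theorem 4.** *In either model, let $f_0$ satisfy* (B) *and belong to $\mathcal S(\beta_0,L_0)$ for some $\beta_0>\bar\beta$ and $L_0>0$. There is $\mathcal C^0$ such that, for all large $n$,*
$$\sup_{\theta\in\Theta}\mathbb P_{f_0,\theta}(\mathcal T_n=1)+\sup_{\beta\in[\underline\beta,\bar\beta]}\ \sup_{H_1(\mathcal F_B,\beta,\mathcal C^0)}\mathbb P_{f,\theta}(\mathcal T_n=0)\le2\pi_n .$$
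*The rate cannot be improved in general. There is such an $f_0$, satisfying* (A), *for which every $\beta\in[\underline\beta,\bar\beta]$ admits $\mathcal C_0>0$ with*
$$\liminf_{n\to\infty}\inf_{\mathcal T}\Big\{\sup_{\theta\in\Theta}\mathbb P_{f_0,\theta}(\mathcal T=1)+\sup_{H_1(\mathcal F_A,\beta,\mathcal C_0)}\mathbb P_{f,\theta}(\mathcal T=0)\Big\}\ge1,$$
*the infimum being over all tests.*

Thus for $\beta<s$ the known-noise testing rate of [2] survives even when both noise parameters are unknown, although the estimation rate does not. We do not claim the lower bound for every individual $f_0$.

## 4. Proofs

Constants $C$, those implied by $\lesssim,\gtrsim,\asymp$, and all $o(1)$ terms are uniform in $f$ and $\theta$. In the upper bounds of Theorems 3 and 4 they are also uniform in $\beta$. Fourier transforms of real functions are specified on $u>0$ and extended by conjugation. We drop the index $s$ from $\Delta_s$ and $\omega_s$ when it is clear.

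The function $\Delta$ is nondecreasing, $\Delta(2u)\lesssim\Delta(u)$, $\Delta(V)\asymp1$, and $V=\ell_1^{1/s+o(1)}$. In particular $\Delta\asymp\omega$ on $[1,2V]$.

Let $Z=\|\hat\Phi_n-\Phi^p\|_{[0,M]}$ and $\Omega=\{Z\le\tau_n\}$. We have $\mathbb EZ\le\sqrt{M/n}\le\tau_n/2$, and changing one observation changes $Z$ by at most $2\sqrt M/n$. The bounded differences inequality [13] gives
$$\mathbb P_{f,\theta}(\Omega^c)\le\exp\big(-n\tau_n^2/(8M)\big)\le\pi_n .$$
Put $\eta_n=e^{y_n}\tau_n=e^{-\sqrt{\ell_1}}$, which is smaller than every power of $1/\ell_1$. On $\Omega$, with $\theta$ the true parameter,
$$\big\|\hat G_{\theta'}-\Phi^fe^{\psi_{\theta'}-\psi_\theta}\big\|_{[0,U_{\theta'}]}\le\eta_n\qquad\text{for all }\theta'\in\Theta.\tag{5}$$

For an ordered pair $(\theta,\theta')$ we write
$$D=\psi_\theta-\psi_{\theta'},\qquad\lambda=\log(\psi_\theta/\psi_{\theta'}).$$
The function $\lambda$ is affine in $\log u$, with slope $s-s'$. We call the pair, which may depend on $n$, **close** if
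$$|\lambda(u)|\le Cu^{-s}\Delta_s(u)\qquad\text{for all }u\ge1 .$$
Set $\alpha=\underline s/4$.

**Lemma 1.** *Let $(\theta,\theta')$ be close. Then $|s-s'|\lesssim1/\ell_1$ in Model I, $|s-s'|\lesssim\ell_2/\ell_1$ in Model II, and $|\gamma-\gamma'|\lesssim\delta_n$. The pair $(\theta',\theta)$ is close, and $\omega_s\asymp\omega_{s'}$. On $[1,2M]$ we have $D=(1+o(1))\psi_\theta\lambda$. Finally, for $0\le k\le3$,*
$$u^k|D^{(k)}(u)|\lesssim\begin{cases}\delta_nu^\alpha,&0<u\le1,\\ \Delta(u),&1\le u\le2M.\end{cases}\tag{6}$$

*Proof.* Letting $u\to\infty$ in the definition bounds $|s-s'|$, and taking $u=1$ then bounds $|\gamma-\gamma'|$. Since
$$s'\log u-\ell_2=(s'/s)(s\log u-\ell_2)+o(1),$$
we have $u^{-s}\Delta_s\asymp u^{-s'}\Delta_{s'}$, which gives the symmetry. On $[1,2M]$ we have $u^s\asymp u^{s'}$, and beyond $2M$ both $\omega_s$ and $\omega_{s'}$ are of order one. Hence $\omega_s\asymp\omega_{s'}$.

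On $[1,2M]$, $\lambda=o(1)$, so $D=\psi_\theta(1-e^{-\lambda})=(1+o(1))\psi_\theta\lambda$ and $|D|\lesssim\Delta$. With $(s)_k=s(s-1)\cdots(s-k+1)$,
$$u^kD^{(k)}=(s)_kD+\big((s)_k-(s')_k\big)\psi_{\theta'},$$
and $|s-s'|u^s\lesssim\Delta(u)$. This proves (6) for $u\ge1$. For $u\le1$, the gradient of $\theta\mapsto(s)_k\psi_\theta(u)$ is $O(u^{\underline s}(1+|\log u|))=O(u^\alpha)$, and $|\theta-\theta'|\lesssim\delta_n$. $\square$

**Lemma 2.** *Let $f$ satisfy* (B), *and let $\theta,\theta'\in\Theta$ satisfy*
$$u_{\theta'}(1/16)\le u_\theta(1/16),\qquad\|\Phi^fe^{\psi_{\theta'}-\psi_\theta}\|_{[0,U_{\theta'}]}\le3\sqrt M .$$
*Then $(\theta,\theta')$ is close.*

*Proof.* For $v\in[2u_0,U_{\theta'}]$, Assumption (B) and $|I_v|\ge1$ give $Av^{-\beta'}\min_{I_v}e^{-D}\le3\sqrt M$. So $I_v$ contains a point where $D\ge-C\ell_2$.

Let $z=u_{\theta'}(1/16)$. As $s'\le2$, we have $4z\le U_{\theta'}$. Taking $v=z/2$ and $v=4z$ yields such points $z_-\in[z/4,z/2]$ and $z_+\in[2z,4z]$. Since $\psi_{\theta'}(z_\pm)\ge y_n/256$,
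$$\lambda(z_\pm)=\log\big(1+D(z_\pm)/\psi_{\theta'}(z_\pm)\big)\ge-C\ell_2/\ell_1 .$$
The first hypothesis says that $\lambda(z)\le0$. As $\lambda$ is affine in $\log u$, these three inequalities give
$$|s-s'|+|\lambda(z)|\lesssim\ell_2/\ell_1 .$$
In particular $z^s\asymp\psi_\theta(z)\asymp\ell_1$. Therefore $|\lambda(u)|\lesssim(\ell_2/\ell_1)(1+|\log(u^s/\ell_1)|)$, which is the claim in Model II.

In Model I, $\lambda(u)=(s-s')\log(\gamma_0u)$ and $\log(\gamma_0z)\asymp\ell_2$. The bound on $\lambda(z)$ gives $|s-s'|\lesssim1/\ell_1$, and the claim follows. $\square$

*Proof of Proposition 1.* Work on $\Omega$. By (5) and $|\Phi^f|\le1$, the true $\theta$ satisfies the constraint in (1). Hence $u_{\hat\theta_n}(1/16)\le u_\theta(1/16)$. By (5) again, $\theta'=\hat\theta_n$ satisfies the second hypothesis of Lemma 2. So $(\theta,\hat\theta_n)$ is close, and Lemma 1 applies. $\square$

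*Proof of the upper bounds in Theorem 1.* For $f\in\mathcal F_B(\beta)$ and $v\ge2u_0$,
$$Av^{-\beta'}\le\langle\Phi^f\rangle_v\le Cv^{-\beta-1/2}\sqrt{\log v}.\tag{7}$$
Together with (5), this shows that $\theta\in\hat{\mathcal C}$ on $\Omega$.

We bound the size of $\hat{\mathcal C}$. Let $\theta_1,\theta_2\in\hat{\mathcal C}$ with $U_{\theta_1}\le U_{\theta_2}$, and form $D$ and $\lambda$ for $(\theta_1,\theta_2)$. For $t\in\{w,1\}$ let $v=u_{\theta_1}(t)$. The ratio $\langle\hat G_{\theta_1}\rangle_v^2/\langle\hat G_{\theta_2}\rangle_v^2$ is a weighted mean of $e^{2D}$ over $I_v$, so it equals $e^{2D(z_t)}$ for some $z_t\in I_v$. By (2),
$$|D(z_t)|\le\kappa\log v+2\log\log v .$$
Here $z_t\sim v$, $\log v\sim\ell_2/s_1$ and $\psi_{\theta_1}(z_t)\sim t\ell_1/2$. Since $\lambda=-\log(1-D/\psi_{\theta_1})$, we obtain
$$|\lambda(z_t)|\le(2\kappa+o(1))\frac{\ell_2}{t\,s_1\ell_1}.\tag{8}$$

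In Model I, $\lambda(z_1)=(s_1-s_2)\log(\gamma_0z_1)$, so $|s_1-s_2|\le(2\kappa+o(1))/\ell_1$.

In Model II, $\lambda(z_1)-\lambda(z_w)=(s_1-s_2)(\log(1/w)+o(1))/s_1$. Since $\log(1/w)=1+w$, (8) gives
$$|s_1-s_2|\le(2\kappa+o(1))\,\frac{1+1/w}{1+w}\,\frac{\ell_2}{\ell_1}=\Big(\frac{2\kappa}w+o(1)\Big)\frac{\ell_2}{\ell_1}.$$
Moreover $s_1\log(\gamma_1/\gamma_2)=\lambda(1/\gamma_2)=\lambda(z_1)-(s_1-s_2)\log(\gamma_2z_1)$. Hence
$$s_1^2\,|\log(\gamma_1/\gamma_2)|\le(2\kappa/w+o(1))\,\ell_2^2/\ell_1 .$$

On $\Omega$ the true parameter is in $\hat{\mathcal C}$. Thus $s_1=s+o(1)$, and the midpoints err by at most half of these bounds. On $\Omega^c$ the losses are bounded, and $\pi_n$ is negligible. $\square$

*Proof of Theorem 2(i).* Work on $\Omega$. By (5) and (7), the true $s$ passes the test in (3). Let $s'\in S_n$ with $s'<s$, and put $\theta'=(s',\gamma_0)$ and $v=U_{\theta'}$. For $u\in I_v$,
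$$D(u)\ge\psi_{\theta'}(u)(s-s')\log(\gamma_0u)\ge(c/2-o(1))\log v .$$
By (5) and (7), $\langle\hat G_{\theta'}\rangle_v\le v^{-\beta-1/2-c/2+o(1)}+\eta_n$. Since $c>2\kappa$, this is less than $v^{-\beta'}/\log v$. So $s'$ is rejected, and $\check s_n=s$. $\square$

We now prepare the lower bounds. Define a phase $\varphi$ and an exponent $\nu>0$ by
$$\varphi(u)=u^{1-\underline\beta},\quad\nu=\underline\beta/2\quad\text{if }\underline\beta\le\tfrac12;\qquad\varphi=0,\quad\nu=\underline\beta-\tfrac12\quad\text{if }\underline\beta>\tfrac12 .$$

**Lemma 3.** *Let $a$ be a smooth real function on $(0,\infty)$.*

*(i) Suppose that $a=0$ on $(0,T]$, $T\ge2$, and $u^k|a^{(k)}(u)|\le Bu^{-\underline\beta-1/2}$ for $k\le3$. Then $ae^{i\varphi}$ is the Fourier transform of a real function $h[a]$ with zero integral and $|h[a](x)|\le CBT^{-\nu}(1+x^2)^{-1}$.*

*(ii) Suppose that $a=0$ on $[1,\infty)$ and $u^k|a^{(k)}(u)|\le Bu^\alpha$ for $k\le2$. Then $a$ is the Fourier transform of a real function $h$ with zero integral and $|h(x)|\le CB(1+|x|)^{-1-\alpha}$.*

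*Proof.* With a smooth dyadic partition of unity, write $a=\sum_ja_j$, where $a_j$ is supported in $[2^{j-1},2^{j+1}]$ and satisfies the same bounds up to a constant.

(i) Let $h_j(x)=\pi^{-1}\operatorname{Re}\int a_j(u)e^{i(\varphi(u)-ux)}du$. We claim that $|h_j|\lesssim B2^{-j\nu}$. If $\varphi=0$, bound the integrand by its modulus. Otherwise use van der Corput's lemma [16, Ch. VIII, §1.2]: if a real phase $P$ satisfies $|P''|\ge\mu$ on an interval, then $|\int Fe^{iP}|\le C\mu^{-1/2}(\sup|F|+\int|F'|)$ on that interval. Here $\mu\asymp2^{-j(1+\underline\beta)}$, and the claim follows.

After two integrations by parts, $-x^2h_j(x)$ has the same form as $h_j(x)$, with amplitude
$$F=a_j''+2i\varphi'a_j'+(i\varphi''-\varphi'^2)a_j .$$
This satisfies $|F|+u|F'|\lesssim Bu^{-\underline\beta-1/2}$, so $x^2|h_j(x)|\lesssim B2^{-j\nu}$ as well. Now sum over $2^{j+1}>T$.

(ii) Two integrations by parts show that the inverse transform of $a_j$ is $O\big(B2^{j(1+\alpha)}\min\{1,(2^j|x|)^{-2}\}\big)$. As $0<\alpha<1$, the sum over $j\le0$ is $O(B(1+|x|)^{-1-\alpha})$.

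In both cases the series converges in $\mathbb L_1$, and each term has zero integral. $\square$

*A base density.* Let $J$ be a smooth real characteristic function supported in $[-1,1]$. Put $K(u)=e^{-|u|^\alpha}J(Ru)$ with $R\ge1$, and let $f_K$ be the density with transform $K$. We have $u^k|K^{(k)}(u)|\lesssim1$ for $k\le2$. The symmetric $\alpha$-stable density is positive, with tails of order $|x|^{-1-\alpha}$ [17]. Convolution with a probability measure preserves such a lower bound, so
$$f_K(x)\gtrsim(1+|x|)^{-1-\alpha}.$$
Fix $R$ so large that $|f_K|_\beta\le\sqrt L/4$ for all $\beta>0$.

Let $\chi$ be smooth with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Set
$$a_*(u)=2Au^{-\beta'}\chi(u/T_0),\qquad f_*=f_K+h[a_*].$$
By Lemma 3(i) and $\beta'>\bar\beta+1/2$, we can fix $T_0\ge\max(2,2/\underline\gamma)$ so large that $f_*\ge f_K/2$ and $|f_*|_\beta\le\sqrt L/2$ for all $\beta\le\bar\beta$. We define $u_*=2T_0$. For $u_0\ge u_*$, the density $f_*$ satisfies (A) with $2A$ in place of $A$.

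Fix $\beta$. Call a density $f$, which may depend on $n$, **regular** if $f\in\mathcal S(\beta,L)$, $f\ge f_K/4$, and $\Phi^f$ is $C^1$ on $(1,\infty)$ with derivative bounded uniformly in $n$.

For a close pair $(\theta_1,\theta_2)$ and a fixed $\epsilon\in(0,1)$, write $s=s_1$ and define $W$ by $\psi_{\theta_1}(W)=(1+\epsilon)\ell_1/2$. Then $2V\le W\le M$ and $W\asymp\ell_1^{1/s}$.

**Lemma 4.** *Let $(\theta_1,\theta_2)$ be close and let $f_1,f_2$ be regular. If $\Phi^{f_1}e^{-\psi_{\theta_1}}=\Phi^{f_2}e^{-\psi_{\theta_2}}$ on $[0,W]$, then the total variation distance between $\mathbb P_{f_1,\theta_1}$ and $\mathbb P_{f_2,\theta_2}$ tends to zero.*

*Proof.* Let $p_1,p_2$ be the densities of one observation. The noise laws form a tight family and $f_2\ge f_K/4$, so $p_2(x)\gtrsim(1+x^2)^{-1}$. The function $H=\Phi^{p_1}-\Phi^{p_2}$ is $C^1$ and vanishes on $[-W,W]$. By Plancherel's identity,
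$$\int\frac{(p_1-p_2)^2}{p_2}\lesssim\int(|H|^2+|H'|^2)\lesssim\sum_{j=1}^2\int_W^\infty u^2e^{-2\psi_{\theta_j}(u)}du\le n^{-1-\epsilon+o(1)},$$
because $\psi_{\theta_2}(W)\sim\psi_{\theta_1}(W)$. The $\chi^2$ divergence between the $n$-fold products therefore tends to zero. $\square$

Call a close pair **admissible** if, for some fixed $\epsilon\in(0,1)$,
$$|D|\le(\kappa-\epsilon)\log W\quad\text{on }[0,(1+\epsilon)W].\tag{9}$$
For such a pair let $\tilde D(u)=D(u)\zeta(u/W)$, where $\zeta$ is smooth with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[1+\epsilon,\infty)$. Put $m_\pm=(1+e^{\pm\tilde D})/2$.

**Lemma 5.** *Let $(\theta_1,\theta_2)$ be admissible. There is $c_1>0$ with the following property. Let $a\ge0$ be smooth and supported in $[T_0,2V]$, with*
$$u^k|a^{(k)}(u)|\le c_1u^{-\beta-1/2}\quad(k\le3),\qquad\int a^2u^{2\beta}du\le c_1^2 .\tag{10}$$
*Then, for large $n$ and $m\in\{m_+,m_-,e^{\tilde D}\}$, the function $m\,\big(K+(a_*+a)e^{i\varphi}\big)$ is the Fourier transform of a regular density.*

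*Proof.* The difference between this function and $\Phi^{f_*}$ is
$$K(m-1)+a_*(m-1)e^{i\varphi}+am\,e^{i\varphi}.\tag{11}$$
The function $\tilde D$ satisfies (6), and $\Delta\lesssim\ell_2$ on $[1,2W]$. By the chain rule and (9), for $k\le3$,
$$u^k|(m-1)^{(k)}(u)|\lesssim\begin{cases}\delta_nu^\alpha,&u\le1,\\ \Delta(u),&1\le u\le2V,\\ \ell_2^3W^{\kappa-\epsilon},&2V\le u\le2W,\end{cases}$$
and $m=1$ beyond $2W$.

By Lemma 3(ii), the first term of (11) is the transform of a function bounded by $C\delta_nf_K$. Its seminorm $|\cdot|_\beta$ is $O(\delta_n)$.

For the second term, recall that $\beta'=\beta+1/2+\kappa$. Hence $u^k|(a_*(m-1))^{(k)}|\le B_nu^{-\beta-1/2}$, with
$$B_n\lesssim\sup_{1\le u\le2V}u^{-\kappa}\Delta(u)+\ell_2^3V^{-\kappa}W^{\kappa-\epsilon}\lesssim\Delta(\sqrt V)+V^{-\kappa/2}+\ell_1^{-\epsilon/s+o(1)} .$$
So $B_n$ is at most a negative power of $\ell_1$. By Lemma 3(i), the corresponding function is bounded by $o(1)f_K$. Its squared seminorm is $O(B_n^2\log W)=o(1)$.

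For the third term, $u^k|m^{(k)}|\lesssim1$ on the support of $a$. The corresponding function is bounded by $Cc_1f_K$ and has seminorm at most $Cc_1$.

All three functions have zero integral. Since $f_*\ge f_K/2$ and $|f_*|_\beta\le\sqrt L/2$, a small $c_1$ yields a density in $\mathcal S(\beta,L)$ that is at least $f_K/4$. The same estimates bound the derivative of its transform on $(1,\infty)$. $\square$

*The two hypotheses.* For an admissible pair and $a$ as in Lemma 5, define
$$\Phi^{f_1}=m_+\big(K+(a_*+a)e^{i\varphi}\big),\qquad\Phi^{f_2}=m_-\big(K+(a_*+a)e^{i\varphi}\big).\tag{12}$$
As $m_\pm\ge1/2$ and $a\ge0$, both densities lie in $\mathcal F_A(\beta)$. On $[0,W]$,
$$m_+e^{-\psi_{\theta_1}}=\tfrac12\big(e^{-\psi_{\theta_1}}+e^{-\psi_{\theta_2}}\big)=m_-e^{-\psi_{\theta_2}},$$
so Lemma 4 applies. Suppose that a quantity takes the values $\vartheta_1,\vartheta_2$ under the two hypotheses, in a metric space with distance $d$. For $q\ge1$ and any estimator $T$, we have $d(T,\vartheta_1)^q+d(T,\vartheta_2)^q\ge2(d(\vartheta_1,\vartheta_2)/2)^q$. Integrating against the minimum of the two likelihoods gives
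$$\max_{j=1,2}\mathbb E_{f_j,\theta_j}d(T,\vartheta_j)^q\ge(1-o(1))\big(d(\vartheta_1,\vartheta_2)/2\big)^q.\tag{13}$$

*Proof of the lower bounds in Theorem 1 and of Theorem 2(ii).* We use (12) with $a=0$.

In Model I, take any $s_1,s_2$ with
$$0<s_1-s_2\le c/\ell_1,\qquad c<2\kappa .\tag{14}$$
The pair is close. On $[1,(1+\epsilon)W]$ we have $\psi_{\theta_1}\le(1+\epsilon)^3\ell_1/2$, so Lemma 1 gives
$$|D|\le\big((1+\epsilon)^3c/2+o(1)\big)\log W .$$
On $[0,1]$, $D=o(1)$. Thus (9) holds for small $\epsilon$. By Lemma 4, the error probabilities of any selection rule under the two hypotheses sum to at least $1-o(1)$, which proves Theorem 2(ii). Taking $s_1-s_2=c/\ell_1$ in (13) and letting $c\uparrow2\kappa$ gives the lower bound $\kappa$.

In Model II, fix $\theta_1$ in the interior of $\Theta$ and put $t=t(u)=2\psi_{\theta_1}(u)/\ell_1$. For constants $\sigma>0$ and $w'\in\mathbb R$, define $\theta_2$ by
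$$\lambda(u)=-\frac{\sigma\ell_2}{s\ell_1}\,(w'+\log t).\tag{15}$$
Comparing slopes, and evaluating at $u=1/\gamma_1$, we find
$$s_2-s_1=\frac{\sigma\ell_2}{\ell_1},\qquad\log\frac{\gamma_1}{\gamma_2}\sim\frac{\sigma\ell_2^2}{s^2\ell_1}.$$
So $\theta_2\in\Theta$ for large $n$, and the pair is close by (15). By Lemma 1, on $[1,(1+\epsilon)W]$,
$$D=-(1+o(1))\,\frac\sigma2\;t\,(w'+\log t)\,\log W,\qquad0<t\le(1+\epsilon)^3.\tag{16}$$
Choose $w'=w$. On $(0,1]$, the function $t(w+\log t)$ has maximum $w$ at $t=1$ and minimum $-w$ at $t=e^{-1-w}=w$. Hence (9) holds for small $\epsilon$ whenever $\sigma<2\kappa/w$. Apply (13) to $s$ and to $\log\gamma$, and let $\sigma\uparrow2\kappa/w$. $\square$

*Proof of Theorem 3. Upper bounds.* We always have $\psi_{\hat\theta_n}(\hat V)\lesssim N$, so $\hat V\le U_{\hat\theta_n}$ and $|\Phi^{\hat f_n}|\le\sqrt n\,\mathbb 1_{[-M,M]}$. All three losses are therefore $O(nM)$, and $\Omega^c$ contributes a negligible amount.

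On $\Omega$, the pair $(\theta,\hat\theta_n)$ is close, so $\hat V/V\to1$. For $u\le\hat V$, (6) gives $|e^{-D(u)}-1|\lesssim\omega(u\vee1)$. For $u>\hat V$ we have $\omega(u)\gtrsim1$. By (5),
$$|\Phi^{\hat f_n}-\Phi^f|(u)\le C\omega(u\vee1)|\Phi^f(u)|+R_n(u),\qquad u>0,\tag{17}$$
where $R_n\ge0$ is supported in $[0,M]$ and $\|R_n\|_{[0,M]}\le\eta_n$.

We use $|\Phi^f|\le1$ on $[0,1]$ and the Sobolev condition on $[1,\infty)$. Plancherel's identity gives $d_1\lesssim r(\beta)+\eta_n$. Fourier inversion and the Cauchy–Schwarz inequality give
$$d_2\lesssim\omega(1)+\tilde r(\beta-\tfrac12)+\sqrt M\eta_n .$$
Finally, the inequality $\big||z'|^2-|z|^2\big|\le|z'-z|(2|z|+|z'-z|)$ and $\omega\le1$ give
$$d_3\lesssim\int_0^\infty\omega(u\vee1)|\Phi^f(u)|^2du+\eta_n\lesssim r(2\beta)+\eta_n .$$
Since $\rho_i\gtrsim\omega(1)\ge1/\ell_1$, the upper bounds follow.

*Lower bounds.* In Model I, take a pair (14) with $s_1-s_2\ge c/(2\ell_1)$. In Model II, take (15) with $w'=w$ and $\sigma=\kappa/w$. In both cases
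$$\tilde D=D\asymp\Delta\quad\text{on }[T_0,2V].\tag{18}$$
In Model I this holds because $\gamma_0T_0\ge2$, and in Model II because $t\to0$ uniformly on this interval. By Lemma 1, the rates at $s_1$ and at $s_2$ have the same order. In view of (13), it suffices to choose $a$ in (12) so that the two targets are at distance $\gtrsim\rho_i$. Note that
$$m_+-m_-=\sinh\tilde D,\qquad m_+^2-m_-^2=(1+\cosh\tilde D)\sinh\tilde D .$$

For $i=1,3$, choose $z\in[T_0,V]$ with $\omega(z)z^{-b_i}\gtrsim r(b_i)$. This is possible because $\omega$ is nondecreasing and $\omega(V)\asymp1$. Let $\xi\ge0$ be a fixed nonzero smooth function supported in $[1,2]$, and set
$$a(u)=c_2u^{-\beta-1/2}\xi(u/z).$$
For small $c_2$, (10) holds. By (18),
$$\|f_1-f_2\|_2^2\ge\pi^{-1}\int a^2D^2\gtrsim\omega^2(z)z^{-2\beta},$$
which settles $i=1$. For $i=3$, let $Q(a)=\int f_1^2-\int f_2^2$. Then
$$Q(a)-Q(0)\ge\pi^{-1}\int a^2D\gtrsim\omega(z)z^{-2\beta}\gtrsim\rho_3 .$$
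So one of the two choices, $a$ or $0$, gives $|Q|\gtrsim\rho_3$.

For $i=2$ we have $\varphi=0$. The classes are translation invariant, so we may take $x=0$. Set
$$a(u)=c_2\rho_2^{-1}D(u)\,u^{-2\beta}\,\chi(u/T_0)\big(1-\chi(u/V)\big).$$
Since $\rho_2^2\ge\int_u^{2u}\omega^2(v)v^{-2\beta}dv\gtrsim\omega^2(u)u^{1-2\beta}$, the bounds (6) imply (10) for small $c_2$. With $P(a)=f_1(0)-f_2(0)$,
$$P(a)-P(0)=\pi^{-1}\int a\sinh D\gtrsim\rho_2^{-1}\int_{2T_0}^V\omega^2(u)u^{-2\beta}du\gtrsim\rho_2 .$$
For the last step, the contributions of $[1,2T_0]$ and $[V,\infty)$ to $\rho_2^2$ are at most constant multiples of those of $[2T_0,4T_0]$ and $[V/2,V]$. Again, one of $a$ and $0$ gives the required separation. $\square$

*Proof of Corollary 1.* (i) On $\Omega$ we have $\check\theta_n=\theta$. Then (17) holds with $\omega$ replaced by the indicator of $(U_\theta,\infty)$. The same computations give $d_i\lesssim U_\theta^{-b_i}\asymp\ell_1^{-b_i/s}$, and $\Omega^c$ is again negligible.

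For the lower bound, take $\theta_1=\theta_2$ and compare $f_*$ with
$$f_{**}=f_*+h[a],\qquad a(u)=c_2u^{-\beta-1/2}\xi(u/W).\tag{19}$$
By Lemma 3(i), for small $c_2$ the density $f_{**}$ is regular and lies in $\mathcal F_A(\beta)$. Since $a=0$ on $[0,W]$, Lemma 4 and (13) apply. The three separations are at least constant multiples of $(\int a^2)^{1/2}$, $\int a$ and $\int a^2$, which are of order $W^{-b_i}$.

(ii) The upper bound is in Theorem 3. The grid contains two points at a distance between $c/(2\ell_1)$ and $c/\ell_1$, and the proof of the lower bound in Theorem 3 applies to them. $\square$

*Proof of Theorem 4. Upper bound.* Under $H_0$, the test accepts on $\Omega$. Now let $f\in\mathcal F_B(\beta)$, and suppose that $\Omega$ holds and $\mathcal T_n=0$. It suffices to show that $\|f-f_0\|_2\lesssim\ell_1^{-\beta/s}+\delta_n$.

For some $\theta'\in\Theta$ we have $\|\Phi^fe^{-\psi_\theta}-\Phi^{f_0}e^{-\psi_{\theta'}}\|_{[0,M]}\le2\tau_n$. Hence
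$$\|\Phi^fe^{-D}-\Phi^{f_0}\|_{[0,U_{\theta'}]}\le2\eta_n,\qquad\|\Phi^f-\Phi^{f_0}e^{D}\|_{[0,U_\theta]}\le2\eta_n.\tag{20}$$
If $u_{\theta'}(1/16)\le u_\theta(1/16)$, apply Lemma 2 to $f$. Otherwise apply it to $f_0$, with $\theta$ and $\theta'$ exchanged. In both cases $(\theta,\theta')$ is close.

Let $\mu=\beta_0-\bar\beta$ and $T=(t_0\ell_1)^{1/s}$. We have $\Delta(T)\le Ct_0(1+|\log t_0|)\ell_2$. By (6), we can fix $t_0>0$ so small that $V\le T\le U_\theta$ and $e^{|D|}\le\ell_1^{\mu/4}$ on $[0,T]$ for large $n$. Use the second inequality in (20) on $[0,V]$ and $[V,T]$, and the Sobolev conditions beyond $T$. This gives
$$\|f-f_0\|_2\lesssim\eta_n+r(\beta_0)+\ell_1^{\mu/4}V^{-\beta_0}+T^{-\beta}.$$
As $s\le2$, we have $V^{-\beta_0}\le\ell_1^{-\beta/s-\mu/2+o(1)}$. So every term other than $r(\beta_0)$ is $O(\ell_1^{-\beta/s})$. On $[1,V]$,
$$\Delta(u)\le\delta_nu^s(1+\log u)\lesssim\delta_nu^{s+\mu/2}.$$
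Since $\delta_nV^s=\ell_1^{o(1)}$, we conclude that
$$r(\beta_0)\lesssim\delta_n\max\{1,V^{s-\beta-\mu/2}\}+V^{-\beta_0}\lesssim\delta_n+\ell_1^{-\beta/s}.$$

*Lower bound.* Take $f_0=f_*$. It satisfies (A), and $|f_*|_{\beta_0}<\infty$ for every $\beta_0\in(\bar\beta,\beta'-1/2)$. Fix $\theta_1$ in the relative interior of $\Theta$. By Lemma 4, the alternative $(f_{**},\theta_1)$ of (19) is asymptotically indistinguishable from the null $(f_*,\theta_1)$, and $\|f_{**}-f_*\|_2\gtrsim\ell_1^{-\beta/s}$.

For a second alternative, take $s_1-s_2=\kappa/\ell_1$ in Model I. In Model II, take (15) with $w'=-\log8$ and $\sigma$ small. By (14) and (16), the pair is admissible, satisfies (18), and has $\tilde D\ge0$ on $[T_0,\infty)$. By Lemma 5, $\Phi^{f_1}=e^{\tilde D}\Phi^{f_*}$ defines a regular density, which lies in $\mathcal F_A(\beta)$. By Lemma 4, $(f_1,\theta_1)$ is asymptotically indistinguishable from the null $(f_*,\theta_2)$. Moreover
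$$\|f_1-f_*\|_2^2\ge\pi^{-1}\int_{2T_0}^{4T_0}a_*^2D^2\gtrsim\delta_n^2 .$$

For each $n$, keep the alternative with the larger separation. It belongs to $H_1(\mathcal F_A,\beta,\mathcal C_0)$ for small $\mathcal C_0$, and the two error probabilities of any test sum to at least $1-o(1)$. $\square$

## References

[1] Belomestny, D. (2010). Spectral estimation of the fractional order of a Lévy process. *Ann. Statist.* **38**, 317–351.

[2] Butucea, C. (2007). Goodness-of-fit testing and quadratic functional estimation from indirect observations. *Ann. Statist.* **35**, 1907–1930.

[3] Butucea, C. and Matias, C. (2005). Minimax estimation of the noise level and of the deconvolution density in a semiparametric convolution model. *Bernoulli* **11**, 309–340.

[4] Butucea, C., Matias, C. and Pouet, C. (2007). Adaptive procedures in convolution models with known or partially known noise distribution. arXiv:math/0701290.

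[5] Butucea, C., Matias, C. and Pouet, C. (2008). Adaptivity in convolution models with partially known noise distribution. *Electron. J. Statist.* **2**, 897–915.

[6] Butucea, C. and Tsybakov, A. B. (2007). Sharp optimality for density deconvolution with dominating bias. I. *Theory Probab. Appl.* **52**. arXiv:math/0409471.

[7] Donoho, D. L. (1988). One-sided inference about functionals of a density. *Ann. Statist.* **16**, 1390–1420.

[8] Fan, J. (1991). On the optimal rates of convergence for nonparametric deconvolution problems. *Ann. Statist.* **19**, 1257–1272.

[9] Gassiat, É., Le Corff, S. and Lehéricy, L. (2022). Deconvolution with unknown noise distribution is possible for multivariate signals. *Ann. Statist.* **50**, 303–323.

[10] Johannes, J. (2009). Deconvolution with unknown error distribution. *Ann. Statist.* **37**, 2301–2323.

[11] Kim, T. and Sen, B. (2026). Empirical Bayes estimation and inference via smooth nonparametric maximum likelihood. arXiv:2603.27843.

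[12] Matias, C. (2002). Semiparametric deconvolution with unknown noise variance. *ESAIM Probab. Stat.* **6**, 271–292.

[13] McDiarmid, C. (1989). On the method of bounded differences. In *Surveys in Combinatorics*, 148–188. Cambridge University Press.

[14] Meister, A. (2006). Density estimation with normal measurement error with unknown variance. *Statist. Sinica* **16**, 195–211.

[15] Neumann, M. H. (1997). On the effect of estimating the error density in nonparametric deconvolution. *J. Nonparametr. Statist.* **7**, 307–330.

[16] Stein, E. M. (1993). *Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals.* Princeton University Press.

[17] Zolotarev, V. M. (1986). *One-dimensional Stable Distributions.* American Mathematical Society.
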